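\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\HC}{\mathcal{H}^{\mathrm{Cube}}}
\newcommand{\HP}{\mathcal{H}^{\mathrm{Path}}}
\newcommand{\HR}{\widetilde{\mathcal{H}}^{\mathrm{Cube}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

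\title{The Complexity of Discrete Cubical and Path Homologies of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the computational complexity of the discrete cubical homology of graphs. Given a finite graph and an integer $n$ in unary, deciding whether the $n$th cubical homology over a prime field vanishes is EXPSPACE-complete. The same question for path homology lies in PSPACE. More precisely, every function computable in exponential space is the rank of the $n$th discrete homotopy and homology group of an $(n-1)$-connected graph that can be built in polynomial time. It follows, with no unproved hypothesis, that cubical homology cannot be recovered from the path homology of an efficiently constructed graph, or from any efficiently described chain complex of singly exponential size. Under the Exponential Time Hypothesis, we also show that the exponent in the obvious $N^{O(2^n)}$ algorithm for $N$-vertex graphs cannot be lowered to $o(2^n/n^{3/2})$. The main tool is a description, valid in all dimensions, of the homology of a graph that maps to another graph with cliques as fibers.
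\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, we ask how hard it is to compute the discrete cubical homology $\HC_n(G)$. Barcelo, Capraro and White \cite{BCW} introduced these groups as companions to the discrete homotopy groups $A_n(G)$ of Barcelo, Kramer, Laubenbacher and Weaver \cite{BKLW}, and Carranza and Kapulkin \cite{CK} proved a Hurewicz theorem relating the two. Barcelo, Greene, Jarrah and Welker \cite{BGJW} compared cubical homology with the path homology $\HP_n(G)$ of Grigor'yan, Lin, Muranov and Yau \cite{GLMY}. They constructed a natural map from the first theory to the second, and found a graph on which the two differ. They ended by asking for better ways to compute $\HC_n(G)$, since a graph with $N$ vertices can have as many as $N^{2^n}$ singular $n$-cubes. Later work has supplied a vanishing theorem for graphs without $3$- and $4$-cycles \cite{BGJW2}, a reduction modulo the symmetries of the cube \cite{GWW}, a spectral sequence involving injective cubes \cite{JB}, and faster algorithms in low dimensions \cite{EKK,EK,KK}. On the structural side, graphs model all homotopy $n$-types \cite{CK2} and all sequences of homotopy groups \cite{Wille}, but not all homotopy types, and excision fails \cite{IX}. We know of no earlier lower bound on the cost of computing $\HC_n(G)$. It remained possible that some far smaller complex would do the job, as simplicial chains do for singular homology.

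We show that there is no such complex. The cubical Betti numbers of efficiently constructed graphs are \emph{exactly} the functions computable in exponential space, and this remains true for $(n-1)$-connected graphs, for which $\HC_n(G)\cong A_n(G)$ (Theorem~\ref{main}). In particular, deciding whether cubical homology over a prime field vanishes is EXPSPACE-complete. For comparison, the homology of a simplicial complex given by its list of faces is computable in polynomial time. The homology of a clique complex is hard \cite{CrK}, but is computable in polynomial space, and so is path homology. The two theories of \cite{BGJW} are therefore provably inequivalent, even if one is allowed to change the graph and the dimension.

Section~\ref{sec-background} recalls the definitions and the facts we need about mapping cylinders. In Section~\ref{sec-fibers} we prove that if the fibers of a graph map $E\to G$ are cliques, then $E$ has the homology of the complex of singular cubes in $G$ that lift to $E$. Section~\ref{sec-framed} uses this to cancel, with a polynomial number of vertices, all cubes below a given dimension. What remains is a graph whose homology in that dimension records the solutions of a constraint problem on the hypercube. Section~\ref{sec-words} makes these solutions into words of exponential length, and imposes relations between them. The main theorem and its consequences are proved in Section~\ref{sec-main}, along with a nearly optimal lower bound in each fixed dimension. Section~\ref{sec-questions} lists some questions that the results leave open.

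\section{Background: Discrete Homology of Graphs}\label{sec-background}

All graphs are finite, simple and undirected, and $[n]=\{1,\dots,n\}$. For vertices $v,w$ we write $v\simeq w$ if they are equal or adjacent. A \emph{graph map} is a map of vertex sets that preserves $\simeq$.

\subsection*{Discrete Cubical Homology}

The cube $Q_n$ has vertex set $\FF_2^n$, with $y$ joined to $y+e_j$ for each standard basis vector $e_j$. We write $|y|$ for the Hamming weight of $y$. Each automorphism of $Q_n$ has the form $\alpha(y)=Py+z$, where $P$ permutes the coordinates. We put $\sgn(\alpha)=\sgn(P)(-1)^{|z|}$, which is the determinant of the corresponding isometry of $[0,1]^n$.

A \emph{singular $n$-cube} in $G$ is a graph map $\sigma:Q_n\to G$. Its faces $f_i^-\sigma$ and $f_i^+\sigma$ are obtained by setting the $i$th coordinate to $0$ and to $1$. It is \emph{degenerate} if it is independent of some coordinate. Let $\CC_n(G)$ be the free abelian group on the singular $n$-cubes, modulo the degenerate ones, with boundary
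\[
\partial\sigma=\sum_{i=1}^n(-1)^i\,(f_i^-\sigma-f_i^+\sigma).
\]
The homology of this complex is $\HC_\bullet(G)$. We write $\HR_\bullet(G)$ for reduced homology, and $\HC_\bullet(G;R)$ for homology with coefficients in a commutative ring $R$.

Homotopy of graph maps is the equivalence relation generated by declaring $f$ and $g$ homotopic when $f(v)\simeq g(v)$ for all $v$. Homotopic maps induce the same map on homology \cite[Section 3]{BGJW}.

\subsection*{Discrete Path Homology}

Consider the free abelian group on the sequences $(v_0,\dots,v_n)$ of vertices of $G$, modulo those with two equal consecutive entries. Its boundary operator is the alternating sum of the deletions of one entry. A sequence is a \emph{path} if consecutive entries are adjacent. The combinations of paths whose boundaries are again combinations of paths form a complex, and its homology is $\HP_\bullet(G)$.

For $\tau\in S_n$, let $p_\tau$ be the path in $Q_n$ that starts at $0$ and changes the coordinates $\tau(1),\dots,\tau(n)$ in turn. By \cite[Section 5]{BGJW}, the formula
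\begin{equation}\label{psi}
\psi(\sigma)=\sum_{\tau\in S_n}\sgn(\tau)\,\sigma\circ p_\tau
\end{equation}
defines a chain map from $\CC_\bullet(G)$ to the path complex.

\subsection*{Discrete Homotopy and Mapping Cylinders}

We call $G$ \emph{$k$-connected} if it is non-empty and connected, and $A_j(G)$ is trivial for $1\le j\le k$. The term will never refer to vertex connectivity. Only two facts about the groups $A_j$ are needed.
\begin{itemize}
\item $A_1(G)$ is the fundamental group of the $2$-complex obtained by filling in the $3$- and $4$-cycles of $G$ \cite{BKLW}. In particular, it is a homotopy invariant.
\item If $n\ge2$ and $G$ is $(n-1)$-connected, then $A_n(G)\cong\HC_n(G)$ \cite[Theorem 5.8]{CK}.
\end{itemize}
By induction, a $1$-connected graph with $\HC_j(G)=0$ for $0<j<n$ is $(n-1)$-connected.

\begin{Definition}
Let $n\ge2$, and let $u_0:Y\to X_0$ and $u_1:Y\to X_1$ be graph maps, with $Y$ non-empty. The \emph{double mapping cylinder} $M=M_n(u_0,u_1)$ is the disjoint union of $X_0$, $X_1$ and copies $Y\times\{t\}$ of $Y$ for $t\in[n+1]$, with additional edges joining $(y,t)$ to $(y,t+1)$, $(y,1)$ to $u_0(y)$, and $(y,n+1)$ to $u_1(y)$. Give $X_0$ height $0$, $Y\times\{t\}$ height $t$, and $X_1$ height $n+2$. Let $U_0$ and $U_1$ be the induced subgraphs on the vertices of height at most $n+1$ and at least $1$, respectively.
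\end{Definition}

The next lemma is a case of the Mayer--Vietoris and van Kampen theorems of \cite{BCW} and \cite{BKLW}. Long cylinders are used in a similar way in \cite{CK2,Wille}.

\begin{Lemma}\label{cylinder}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] The retractions $U_i\to X_i$, $(y,t)\mapsto u_i(y)$, and the projection $U_0\cap U_1\to Y$ are homotopy equivalences.
\item[(ii)] Every singular cube in $M$ of dimension at most $n+1$ lies in $U_0$ or in $U_1$.
\item[(iii)] If $Y$, $X_0$, $X_1$ are connected, then $A_1(M)$ is the pushout of the maps $A_1(Y)\to A_1(X_i)$.
\item[(iv)] If $Y$, $X_0$, $X_1$ are $(n-1)$-connected, then so is $M$, and $\HC_n(M)$ is the cokernel of
\[
(u_{0*},-u_{1*}):\HC_n(Y)\longrightarrow\HC_n(X_0)\oplus\HC_n(X_1).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The map of $U_i$ that moves each $(y,t)$ one step towards $X_i$ and fixes $X_i$ is a graph map, and it moves each vertex to an equal or adjacent one. Iterating it proves (i) for $U_i$, and the same argument applies to $U_0\cap U_1$. Part (ii) holds because $Q_j$ has diameter $j$. Every $3$- or $4$-cycle also lies in $U_0$ or $U_1$, so (iii) follows from van Kampen's theorem. By (ii), the inclusion $\CC_\bullet(U_0)+\CC_\bullet(U_1)\subseteq\CC_\bullet(M)$ is an isomorphism on homology in dimensions at most $n$. The Mayer--Vietoris sequence and (iii) then give (iv).
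\end{proof}

\section{Clique Fibers Compute the Homology of Liftable Cubes}\label{sec-fibers}

The result of this section lets us replace certain subcomplexes of $\CC_\bullet(G)$ by the chain complexes of other graphs. It is an instance of the familiar principle that contractible fibers do not change homology.

\begin{Definition}
Let $p:E\to G$ be a graph map. A singular cube $\sigma$ in $G$ \emph{lifts} if $\sigma=p\circ s$ for some singular cube $s$ in $E$. Let $\LL_\bullet(p)\subseteq\CC_\bullet(G)$ be the subcomplex spanned by the cubes that lift.
\end{Definition}

\begin{Theorem}\label{fibers}
If every fiber $p^{-1}(v)$ is a clique, then $p_*:\CC_\bullet(E)\to\LL_\bullet(p)$ induces an isomorphism on homology in every dimension.
\end{Theorem}

\begin{proof}
Let $g$ be a singular cube in $E$. Call a coordinate of $g$ \emph{idle} if $p\circ g$ does not depend on it. Then $p\circ g=\sigma\circ\pi_g$, where $\pi_g$ deletes the idle coordinates and $\sigma$ is non-degenerate. We call $\sigma$ the \emph{core} of $g$. The core lifts, as one sees by setting the idle coordinates to $0$. A face of $g$ in an idle coordinate has the same core as $g$, and every other face has a core of smaller dimension.

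Filter $\CC_\bullet(E)$ by the dimension of the core, and filter $\LL_\bullet(p)$ by dimension. The map $p_*$ respects these filtrations. By the five lemma, it suffices to show that it is a homology isomorphism on each filtration quotient. The $l$th quotient of $\LL_\bullet(p)$ is the direct sum of the groups $\ZZ\sigma$, placed in dimension $l$, over the non-degenerate $l$-cubes $\sigma$ that lift. The $l$th quotient of $\CC_\bullet(E)$ is a direct sum of complexes $D(\sigma)$ over the same cubes. Here $D(\sigma)$ is spanned by the cubes with core $\sigma$, and its boundary involves only the faces in idle coordinates.

Fix $\sigma$ and a lift $s$ of $\sigma$. For a cube $g$ with core $\sigma$, define a cube $h(g)$, of one dimension higher, by
\[
h(g)(0,y)=g(y),\qquad h(g)(1,y)=s(\pi_g y).
\]
These two vertices lie in the same fiber, so $h(g)$ is a graph map. Its core is $\sigma$. If $g$ is independent of some coordinate, then that coordinate is idle, and $h(g)$ is independent of it as well. Thus $h$ is well defined on $D(\sigma)$. For an idle coordinate $i$ we have $f^{\pm}_{i+1}h(g)=h(f_i^{\pm}g)$, and hence in $D(\sigma)$
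\[
\partial h(g)+h(\partial g)=s\circ\pi_g-g.
\]
The cube $s\circ\pi_g$ equals $s$ if $g$ has dimension $l$, and is degenerate otherwise. Therefore $\sigma\mapsto s$ is a chain homotopy inverse of $p_*:D(\sigma)\to\ZZ\sigma$.
\end{proof}

\section{Homology Groups of Cones on Framed Graphs}\label{sec-framed}

Throughout this section $n\ge2$. We consider graphs whose edges carry one of $n$ directions, and cancel all the singular cubes that fail to see every direction at every vertex.

\begin{Definition}
An \emph{$n$-frame} is a surjective $\FF_2$-linear map $\lambda:\FF_2^n\to\Gamma$ such that every non-zero vector in $C=\ker\lambda$ has even weight at least $6$. The vectors $\gamma_j=\lambda(e_j)$ are then distinct and non-zero.

A \emph{framed graph} is a non-empty graph $G$ with a map $\varphi:V(G)\to\Gamma$ such that for each edge $vw$ we have $\varphi(v)+\varphi(w)=\gamma_j$ for some $j$. We call $j$ the \emph{direction} of the edge. A \emph{framed map} is a graph map that commutes with $\varphi$. A \emph{solution} of $G$ is a singular $n$-cube $c$ with $\varphi\circ c=\lambda$. The group $C$ acts by translation on the set $\Sol(G)$ of solutions.
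\end{Definition}

\begin{Example}\label{csp}
Take for $\lambda$ the identity of $\FF_2^n$. Suppose we are given a finite set $D$, and a binary constraint on $D$ for each edge of $Q_n$. Let $G$ have vertex set $\FF_2^n\times D$, with $\varphi(y,d)=y$. Join $(y,d)$ to $(y',d')$ when $yy'$ is an edge whose constraint allows $(d,d')$. The solutions of $G$ are the assignments $\FF_2^n\to D$ that satisfy all the constraints.
\end{Example}

\begin{Lemma}\label{shadow}
For every singular $l$-cube $\sigma$ in a framed graph, there is a graph map $\tilde\sigma:Q_l\to Q_n$ with $\lambda\circ\tilde\sigma=\varphi\circ\sigma$. It is unique up to translation by $C$.
\end{Lemma}

\begin{proof}
Label an edge of $Q_l$ by $0$ if $\sigma$ collapses it, and by $e_j$ if its image has direction $j$. The increment of $\tilde\sigma$ along an edge must equal its label, which proves uniqueness. The sum of the labels around a $2$-face lies in $C$ and has weight at most $4$, so it is zero. As the $2$-faces generate the cycle space of $Q_l$, the labels are the increments of a map $\tilde\sigma$. We may choose $\tilde\sigma(0)$ in $\lambda^{-1}(\varphi\sigma(0))$.
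\end{proof}

We call $\tilde\sigma$ a \emph{shadow} of $\sigma$. An $n$-cube is \emph{full} if its shadow is an automorphism of $Q_n$. Equivalently, it has the form $c\circ\alpha$ with $c\in\Sol(G)$ and $\alpha$ an automorphism. Full cubes are non-degenerate.

\begin{Definition}
For a framed graph $G$, let $E(G)$ be the graph whose vertices are the triples $(v,d,j)$ with $v\in V(G)$, $0\le d\le n$ and $j\in[n]$. Distinct triples with the same $v$ are always adjacent. If $vv'$ is an edge of direction $k$, then $(v,d,j)$ and $(v',d',j')$ are adjacent exactly when
\[
(j=k\ \Rightarrow\ d'<d)\qquad\text{and}\qquad(j'=k\ \Rightarrow\ d<d').
\]
There are no other edges. Let $p:E(G)\to G$ be the projection, and let $*$ be the map from $E(G)$ to a point. The \emph{cone} on $G$ is
\[
X(G)=M_n(p,*).
\]
\end{Definition}

The cone has $O(n^3|V(G)|)$ vertices, and framed maps induce graph maps of cones. The label $(d,j)$ should be read as a pointer, together with a distance, towards a vertex of the cube at which some direction is missing. Certificates of this kind are standard in distributed computing \cite{KKP}.

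\begin{Lemma}\label{whichlift}
Every singular cube in $G$ of dimension less than $n$ lifts to $E(G)$. A singular $n$-cube lifts if and only if it is not full.
\end{Lemma}

\begin{proof}
Let $\sigma$ be a singular $l$-cube with $l\le n$. A lift is a choice of labels $(d(y),j(y))$ for the vertices $y$ of $Q_l$, subject to one condition: if $\sigma$ maps an edge $yy'$ to an edge of direction $j(y)$, then $d(y')<d(y)$. Call $y$ \emph{saturated} if all $n$ directions occur among the images of the edges at $y$. If every vertex is saturated, then the condition fails at a vertex with $d(y)$ minimal, so there is no lift.

Suppose some vertex is unsaturated. Let $d(y)$ be the distance from $y$ to the set of unsaturated vertices. For $y$ unsaturated, let $j(y)$ be a direction missing at $y$. If $y$ is saturated, then $l=n$, and each direction occurs exactly once at $y$. In that case let $j(y)$ be the direction of an edge $yy'$ with $d(y')=d(y)-1$. These labels define a lift.

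It remains to see that all vertices are saturated exactly when $\sigma$ is full. A full cube clearly has this property. Conversely, if all vertices are saturated, then $l=n$, and the increments of $\tilde\sigma$ along any two edges with a common vertex are distinct basis vectors. Since the four increments around a $2$-face sum to zero, opposite edges have equal increments. Thus $\tilde\sigma$ is an automorphism.
\end{proof}

\begin{Lemma}\label{cone}
The graph $X(G)$ is $(n-1)$-connected. The group $\HC_n(X(G))$ is naturally isomorphic to the quotient of $\CC_n(G)$ by the boundaries and the cubes that are not full.
\end{Lemma}

\begin{proof}
Write $X=X(G)$. The subgraph $U_1$ is contractible, so by Lemma~\ref{cylinder}(ii), for $j\le n$,
\[
\HR_j(X)\cong H_j\big(\CC_\bullet(X)/\CC_\bullet(U_1)\big)\cong H_j\big(\CC_\bullet(U_0)/\CC_\bullet(U_0\cap U_1)\big).
\]
The retraction $U_0\to G$ is a homotopy equivalence. Its restriction to $U_0\cap U_1$ is a homotopy equivalence onto $E(G)$ followed by $p$. By Theorem~\ref{fibers}, that restriction induces a homology isomorphism $\CC_\bullet(U_0\cap U_1)\to\LL_\bullet(p)$. The five lemma gives
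\[
\HR_j(X)\cong H_j\big(\CC_\bullet(G)/\LL_\bullet(p)\big)\qquad(j\le n),
\]
naturally with respect to framed maps. By Lemma~\ref{whichlift}, this quotient complex is zero in dimensions below $n$, and has the full cubes as a basis in dimension $n$. This proves the description of $\HC_n(X)$, and shows that $\HR_j(X)=0$ for $j<n$.

We still need $A_1(X)$ to be trivial. The graph $X$ is the union of the cones on the components of $G$, joined at one vertex, so we may assume that $G$ is connected. Every edge of $G$ lifts and the fibers of $p$ are cliques. Hence, if pauses are allowed, every walk in $G$ lifts to a walk with any prescribed endpoints in the appropriate fibers. So $E(G)$ is connected and $A_1(E(G))\to A_1(G)$ is onto. Now apply Lemma~\ref{cylinder}(iii).
\end{proof}

To show that full cubes survive in homology we count them with signs. For a graph map $\beta:Q_n\to Q_n$, put $\deg\beta=\sgn(\beta)$ if $\beta$ is an automorphism, and $\deg\beta=0$ otherwise. The following lemma is the analogue for $Q_n$ of the invariant $\Psi$ in \cite[Section 6]{BGJW}. It is a signed form of the fact that $Q_n$ is monophobic \cite{GJ}; see also \cite{JSA} for lattice graphs. We give a short proof using $\psi$.

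\begin{Lemma}\label{degree}
For every graph map $g:Q_{n+1}\to Q_n$ we have $\deg(\partial g)=0$.
\end{Lemma}

\begin{proof}
Regard the vertices of $Q_n$ as points of $\mathbb{R}^n$, and put
\[
\vol(v_0,\dots,v_n)=\det(v_1-v_0,\dots,v_n-v_{n-1}).
\]
This is the determinant of the matrix with rows $(1,v_i)$, so it vanishes on degenerate sequences and on boundaries. Since $\psi$ is a chain map, it suffices to prove that $\vol\psi(\beta)=n!\deg\beta$ for every $\beta:Q_n\to Q_n$.

If $\beta$ is an automorphism, then each term of \eqref{psi} contributes $\sgn(\beta)$. Otherwise $\beta$ misses a vertex. Every path in $\psi(\beta)$ starts at $\beta(0)$, and it has non-zero volume only if it is a geodesic from $\beta(0)$ to the antipodal vertex. Let $\kappa(P)$ be the coefficient of such a geodesic $P$ in $\psi(\beta)$. Suppose that $P$ and $P'$ differ in one vertex. Deleting that vertex leaves a sequence which is not a path, and which arises by deletion from no paths other than $P$ and $P'$. As $\partial\psi(\beta)$ is a combination of paths, $\kappa(P)+\kappa(P')=0$. Any two of the geodesics are connected by such changes, and one of them passes through a vertex missed by $\beta$. Hence all $\kappa(P)$ are zero.
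\end{proof}

Distinct solutions can be homologous. The next condition prevents this, apart from translation by $C$.

\begin{Definition}
A framed graph is \emph{rigid} if the following holds. Whenever $c,c'$ are solutions, $z\in\FF_2^n$ has weight at most $1$, and $c(y)\simeq c'(y+z)$ for all $y$ in some face of $Q_n$ of codimension $2$, we have $c=c'$.
\end{Definition}

\begin{Lemma}\label{samesolution}
Let $g$ be a singular $(n+1)$-cube in a rigid framed graph, with shadow $\tilde g$. Write each full face of $g$ as $c\circ\beta$, where $\beta$ is the corresponding face of $\tilde g$. Then the solution $c$ is the same for all full faces.
\end{Lemma}

\begin{proof}
Let $c\circ\beta$ and $c'\circ\beta'$ be two full faces. If they are not opposite, they meet in a face of dimension $n-1$. The map $\tilde g$ carries this onto a facet of $Q_n$ on which $c$ and $c'$ agree, so rigidity applies with $z=0$.

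If the faces are opposite, then the automorphism $\alpha=\beta'\circ\beta^{-1}$ satisfies $y\simeq\alpha(y)$ and $c(y)\simeq c'(\alpha(y))$ for all $y$. Write $\alpha(y)=Py+z$; then $|z|\le1$. The vectors $y+\alpha(y)$ form an affine subspace of $\FF_2^n$, and all have weight at most $1$. No four distinct vectors of weight at most $1$ sum to zero, so $I+P$ has rank at most $1$. Thus $P$ is the identity or a transposition. In either case $\alpha(y)=y+z$ on a face of codimension $2$, and rigidity applies again.
\end{proof}

We can now describe the homology of the cone.

\begin{Theorem}\label{solutions}
Let $G$ be a framed graph.
\begin{enumerate}
\item[(i)] If $G$ has no solution, then $\HC_n(X(G))=0$. Otherwise $\HC_n(X(G))$ maps onto $\ZZ$.
\item[(ii)] If $G$ is rigid, then $\HC_n(X(G))$ is the free abelian group on $\Sol(G)/C$. This identification is natural for framed maps between rigid graphs.
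\end{enumerate}
\end{Theorem}

\begin{proof}
Let $H$ be the quotient of $\CC_n(G)$ described in Lemma~\ref{cone}. If there is no solution, then there is no full cube and $H=0$.

We first show that $\sigma\circ\alpha=\pm\sigma$ in $H$, for every full cube $\sigma$ and every automorphism $\alpha$. Choose $i\in[n]$, and let $u(t)$ be either $t$ or $1+t$. Consider the singular $(n+1)$-cube
\[
g(t,y_1,\dots,y_n)=\sigma(y_1,\dots,y_{i-1},\,u(t)\,y_i,\,y_{i+1},\dots,y_n).
\]
Its face $u(t)=1$ is $\sigma$. Its face $y_i=1$ is $\sigma\circ\alpha_{i,u}$, where
\[
\alpha_{i,u}(x_1,\dots,x_n)=(x_2,\dots,x_i,u(x_1),x_{i+1},\dots,x_n).
\]
Every other face factors through the restriction of $\sigma$ to a facet, and is therefore not full. So $\sigma\circ\alpha_{i,u}=\pm\sigma$ in $H$. The maps $\alpha_{i,u}$ generate the automorphism group of $Q_n$, which proves the assertion. It follows that $H$ is generated by one solution from each $C$-orbit.

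Next define $\theta:\CC_n(G)\to\ZZ[\Sol(G)/C]$ by
\[
\theta(c\circ\alpha)=\sgn(\alpha)\,[c]
\]
on full cubes, and by $\theta=0$ on all other cubes. By Lemma~\ref{shadow}, a full cube determines $c$ and $\alpha$ up to translation by $C$. Such translations have sign $1$, because the vectors in $C$ have even weight. So $\theta$ is well defined.

For a singular $(n+1)$-cube $g$, the coefficients of $\theta(\partial g)$ add up to $\deg(\partial\tilde g)$, which is zero by Lemma~\ref{degree}. Hence the sum of the coefficients of $\theta$ defines a homomorphism $H\to\ZZ$. It takes the value $1$ on every solution, and this proves (i). If $G$ is rigid, then by Lemma~\ref{samesolution} only one orbit occurs in $\theta(\partial g)$, so $\theta(\partial g)=0$. Then $\theta$ is defined on $H$ and carries our generating set bijectively onto a basis, so it is an isomorphism. Naturality is clear from the formula for $\theta$.
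\end{proof}

\section{A Map from Words to Homology Classes}\label{sec-words}

The graph in Example~\ref{csp} has exponentially many vertices, and need not be rigid. In this section we remedy both defects, and then use solutions to represent words of exponential length. Fix $m\ge1$, and let $n$ be the power of $2$ with
\[
32m\le n<64m.
\]

Our frame is the parity check map of an extended BCH code \cite{MS}. Enumerate the field with $n$ elements as $t_1,\dots,t_n$. Put $\gamma_j=(1,t_j,t_j^3)\in\FF_2\times\FF_n\times\FF_n$, let $\Gamma$ be the $\FF_2$-span of these vectors, and define $\lambda(e_j)=\gamma_j$. Thus $n\le|\Gamma|\le2n^2$.

\begin{Lemma}\label{bch}
The map $\lambda$ is an $n$-frame. Any set of more than $3n/4$ of the vectors $\gamma_j$ spans $\Gamma$.
\end{Lemma}

\begin{proof}
The first coordinate forces vectors in $\ker\lambda$ to have even weight, and the second excludes weight $2$. A vector of weight $4$ would give distinct $a,b,c,d$ with $a+b=c+d=s\ne0$ and $a^3+b^3=c^3+d^3$. Since $a^3+b^3=s^3+sab$, we would get $ab=cd$, and so $\{a,b\}=\{c,d\}$, a contradiction.

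The maps $t\mapsto t$ and $t\mapsto t^2$ are $\FF_2$-linear. Hence a linear functional evaluated at $(1,t,t^3)$ is a polynomial of degree at most $2$ in the $\FF_2$-coordinates of $t$. Such a function is either zero, or non-zero at $n/4$ points or more \cite[Chapter 13]{MS}. So a functional that vanishes on more than $3n/4$ of the $\gamma_j$ vanishes on $\Gamma$.
\end{proof}

\begin{Definition}
A \emph{system} $\mathcal S$ consists of a non-empty finite alphabet $A$ and symmetric relations $R_1,\dots,R_m$ on $A$. A \emph{tiling} for $\mathcal S$ is a map $w:\FF_2^m\to A$ with $(w(x),w(x+e_i))\in R_i$ for all $x$ and $i$. Let $T(\mathcal S)$ be the set of tilings modulo translation by $\FF_2^m$. A \emph{morphism} of systems is a map of alphabets that preserves each $R_i$.
\end{Definition}

We turn a system into a framed graph by repeating each of its directions three times. Choose $\delta:[n]\to\{0,1,\dots,m\}$ so that every $i\in[m]$ has exactly three preimages, and choose a surjection $s:\Gamma\to[m]$. Let $G(\mathcal S)$ have vertex set $\Gamma\times A\times A$, with $\varphi(\gamma,a,b)=\gamma$. Join $(\gamma,a,b)$ to $(\gamma+\gamma_j,a',b')$ in the following two cases:
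\begin{enumerate}
\item $\delta(j)=0$ and $a=a'$;
\item $\delta(j)=i\ge1$ and $(a,a')\in R_i$, and moreover $b=a'$ if $s(\gamma)=i$, and $b'=a$ if $s(\gamma+\gamma_j)=i$.
\end{enumerate}
So $a$ is the letter at a vertex, and $b$ predicts the letter at its neighbors in the direction selected by $s$. A morphism of systems, applied to $a$ and $b$, induces a framed map.

\begin{Lemma}\label{rigid}
The framed graph $G(\mathcal S)$ is rigid, and there is a bijection
\[
\Sol(G(\mathcal S))/C\cong T(\mathcal S)
\]
that is natural for morphisms of systems.
\end{Lemma}

\begin{proof}
Define a linear map $\pi:\FF_2^n\to\FF_2^m$ by $\pi(e_j)=e_{\delta(j)}$, where $e_0=0$. Let $Z$ be the span of the $e_j$ with $\delta(j)=0$. Since $n-3m-2>3n/4$, Lemma~\ref{bch} shows that $\lambda(Z)=\Gamma$, and that this stays true after any two of these $e_j$ are discarded. Consequently
\begin{equation}\label{onto}
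(\pi,\lambda):F\longrightarrow\FF_2^m\times\Gamma\quad\text{is onto, for every face $F$ of codimension $2$.}
\end{equation}
Indeed, each $i\in[m]$ has a preimage among the free directions of $F$, so $\pi$ can be prescribed. After that, $\lambda$ can be adjusted using the free directions with $\delta(j)=0$.

Every tiling $w$ gives a solution
\[
c_w(y)=\big(\lambda y,\ w(\pi y),\ w(\pi y+e_{s(\lambda y)})\big).
\]
Conversely, let $c(y)=(\lambda y,a(y),b(y))$ be a solution. By (1), the function $a$ is invariant under $Z$. Suppose that $\delta(j)=\delta(j')=i\ge1$. Given $y$, choose $z\in Z$ with $s(\lambda(y+z))=i$. By (2),
\[
a(y+e_j)=a(y+z+e_j)=b(y+z)=a(y+z+e_{j'})=a(y+e_{j'}).
\]
Thus $a$ is invariant under $\ker\pi$, so $a=w\circ\pi$ for a unique $w$. Using (2) again, $w$ is a tiling and $c=c_w$. Translating $c_w$ by $z\in C$ translates $w$ by $\pi z$, and $\pi(C)=\FF_2^m$ by \eqref{onto}. This gives the bijection, which is visibly natural.

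For rigidity, suppose that $c_w(y)\simeq c_{w'}(y+z)$ for all $y$ in a face $F$ of codimension $2$. If $z=0$, the two vertices have the same image under $\varphi$, so they are equal and $w(\pi y)=w'(\pi y)$. If $z=e_j$ with $\delta(j)=0$, then (1) gives the same equation. If $z=e_j$ with $\delta(j)=i\ge1$, then (2) gives $w(\pi y+e_i)=w'(\pi y+e_i)$ whenever $s(\lambda y)=i$. In each case \eqref{onto} shows that $w=w'$.
\end{proof}

Next we read a tiling along a Hamiltonian path of $Q_m$. For $x\in\FF_2^m$, let $\ell(x)$ be the least $i$ with $x_i=1$, and put $\ell(0)=m+1$. The reflected binary Gray code \cite[Section 7.2.1.1]{Knuth} starts at $0$, visits each vertex once, and ends at $e_m$. It leaves a vertex $x$ of even weight in direction $1$, and a vertex $x\neq e_m$ of odd weight in direction $\ell(x)+1$.

Let $\mathcal A$ be a non-deterministic finite automaton. We may assume that it has at least one accepting run of length $1$, by adding a new component that accepts only a word of that length; this does not affect words of length $2^m$. Define a system $\mathcal W(\mathcal A)$ as follows. Its letters are the triples $(t,\varepsilon,r)$, where $t\in[m+1]$, $\varepsilon\in\FF_2$, and $r$ is a transition of $\mathcal A$. If $t=m+1$, we require that $\varepsilon=0$ and that $r$ begin in an initial state. If $t=m$, we require that $r$ end in a final state. Letters $(t,0,r)$ and $(t',1,r')$ are related by $R_i$, in both orders, when the following hold:
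\begin{enumerate}
\item[(a)] either $t=t'<i$, or $\min(t,t')=i<\max(t,t')$;
\item[(b)] if $i=1$, then $r'$ begins in the state where $r$ ends;
\item[(c)] if $i\ge2$ and $t=t'=i-1$, then $r$ begins in the state where $r'$ ends.
\end{enumerate}
Letters with equal $\varepsilon$ are never related.

\begin{Lemma}\label{words}
The set $T(\mathcal W(\mathcal A))$ is in bijection with the set of accepting runs of $\mathcal A$ of length $2^m$.
\end{Lemma}

\begin{proof}
Consider a tiling. We show by induction on $i$ that the vertices with $t\ge i$ form a face of $Q_m$ whose free coordinates are $i,\dots,m$. This is trivial for $i=1$. On such a face, (a) says that each edge in direction $i$ has exactly one end with $t=i$. It also says that an edge in direction $k>i$ has $t=i$ at both ends or at neither. So $t=i$ on one of the two halves of the face in direction $i$, and $t>i$ on the other.

In particular, exactly one vertex has $t=m+1$, and a unique translation moves it to $0$. After this translation, $t(x)=\ell(x)$ and $\varepsilon(x)=|x|\bmod2$. Conversely, these two functions satisfy (a). For them, (b) and (c) say precisely that consecutive transitions along the Gray code fit together. The conditions on the letters say that the resulting run begins in an initial state and ends in a final state.
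\end{proof}

\begin{Theorem}\label{automata}
Let $\Delta$ be a non-empty finite alphabet, and let $\mathcal T$ and $\mathcal K$ be non-deterministic finite automata over $\Delta\times\Delta$ and $\Delta$. Let $B$ be the graph whose vertices are the words of length $2^m$ over $\Delta$, with distinct words joined when $\mathcal T$ accepts the pair in at least one order. In time polynomial in $m$ and the sizes of $\Delta$, $\mathcal T$ and $\mathcal K$, one can construct an $(n-1)$-connected graph $X$ such that $\HC_n(X)$ is free abelian on the components of $B$ that contain no word accepted by $\mathcal K$.
\end{Theorem}

\begin{proof}
For an automaton $\mathcal A$, write $X_{\mathcal A}=X(G(\mathcal W(\mathcal A)))$. This graph can be constructed in polynomial time. By Lemma~\ref{cone} it is $(n-1)$-connected. By Theorem~\ref{solutions} and Lemmas~\ref{rigid} and~\ref{words}, its $n$th homology is free on the accepting runs of length $2^m$.

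Let $\mathcal D$ be the one-state automaton that accepts every word over $\Delta$. Then $\HC_n(X_{\mathcal D})$ is free on $V(B)$. Enlarge $\mathcal T$ so that it also accepts all pairs of equal words; this does not change $B$. Replacing a transition of $\mathcal T$ by the first or the second component of its label defines two morphisms $\mathcal W(\mathcal T)\to\mathcal W(\mathcal D)$. They induce graph maps $u_0,u_1:X_{\mathcal T}\to X_{\mathcal D}$, which on $\HC_n$ send a run to the first and to the second word it reads.

By Lemma~\ref{cylinder}(iv), the graph $M=M_n(u_0,u_1)$ is $(n-1)$-connected. Its $n$th homology is generated by two copies of $V(B)$, where a word in the first copy equals a word in the second whenever $\mathcal T$ accepts the pair. Pairs of equal words identify the two copies. So $\HC_n(M)$ is free on the components of $B$.

In the same way there is a graph map $u:X_{\mathcal K}\to X_{\mathcal D}\subseteq M$, into the first copy, that sends a run to the word it reads. Put $X=M_n(u,*)$, where $*$ is the map from $X_{\mathcal K}$ to a point, and apply Lemma~\ref{cylinder}(iv) once more.
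\end{proof}

\section{$\HC_\bullet$ and $\HP_\bullet$ Are Not Computationally Equivalent}\label{sec-main}

An input $(G,n)$ consists of the adjacency matrix of $G$ and the integer $n$ written in unary. A function $F:\{0,1\}^*\to\{0,1,2,\dots\}$ is \emph{computable in exponential space} if some Turing machine writes $F(x)$ in binary using $2^{|x|^{O(1)}}$ cells, the output included. For the classes PSPACE and EXPSPACE, and for the space hierarchy theorem, see \cite{Pap}. In this section $\Bbbk$ is a fixed prime field, that is, $\QQ$ or $\FF_p$.

We begin with the upper bounds. They rest on the fact that the rank over $\Bbbk$ of an integer matrix with at most $s$ rows and columns, and with entries of absolute value at most $s$, can be computed in space $(\log s)^{O(1)}$ \cite{BCP,Mul}. The matrix need not be stored, since its entries can be recomputed when they are needed.

\begin{Proposition}\label{upper}
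Let $G$ have $N\ge2$ vertices, and let $n\ge1$. The dimension of $\HC_n(G;\Bbbk)$ can be computed in space $(2^n\log N)^{O(1)}$. The dimension of $\HP_n(G;\Bbbk)$ can be computed in space $(n\log N)^{O(1)}$.
\end{Proposition}

\begin{proof}
The first dimension is $\rank\CC_n(G)-\rank\partial_n-\rank\partial_{n+1}$. Index the rows and columns of the boundary matrices by all maps from the vertices of a cube to $V(G)$, with zero entries for maps that are not non-degenerate singular cubes. The matrices have at most $N^{2^{n+1}}$ rows and columns, and each entry is computable in space $O(2^n\log N)$.

For the second dimension, let $P_j$ be the span over $\Bbbk$ of the paths with $j$ steps, and let $q$ be the projection onto the sequences that are not paths. The $n$-cycles form the kernel of $\partial|_{P_n}$. The $n$-boundaries form $P_n\cap\partial P_{n+1}$, whose dimension is $\rank(\partial|_{P_{n+1}})-\rank(q\partial|_{P_{n+1}})$. These matrices have at most $N^{n+2}$ rows and columns.
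\end{proof}

The main theorem says that the first of these bounds is the only constraint on cubical Betti numbers. Its proof reads a computation as a connectivity problem in a graph of configurations, a standard idea that is used for Betti numbers of varieties in \cite{Sch}.

\begin{Theorem}\label{main}
For a function $F:\{0,1\}^*\to\{0,1,2,\dots\}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F$ is computable in exponential space.
\item[(ii)] There is a polynomial-time algorithm $x\mapsto(G_x,n_x)$ with
\[
\dim\HC_{n_x}(G_x;\Bbbk)=F(x).
\]
\item[(iii)] There is a polynomial-time algorithm $x\mapsto(G_x,n_x)$, with $n_x\ge2$, such that $G_x$ is $(n_x-1)$-connected and
\[
A_{n_x}(G_x)\cong\HC_{n_x}(G_x)\cong\ZZ^{F(x)}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The universal coefficient theorem shows that (iii) implies (ii), and Proposition~\ref{upper} shows that (ii) implies (i).

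Assume (i). Then there are a deterministic one-tape Turing machine and a polynomial $m=m(|x|)\geq\max(1,|x|)$ with the following properties, where $L=2^m$. First, $F(x)<2^L$. Second, suppose the machine is started on a tape of $L$ cells, the last of them marked, with $x$ on one track and a word $y\in\{0,1\}^L$ on another. Then it never leaves the tape, and it accepts exactly when $y$, read as an integer, is at least $F(x)$. To obtain such a machine, compute $F(x)$ on a further track and compare it with $y$.

Encode configurations as words of length $L$ over a fixed alphabet $\Lambda$, with the state recorded in the cell under the head. Let $\kappa_0(y)$ be the initial configuration. For $\kappa\in\Lambda^L$, let $\kappa^+$ be the next configuration if $\kappa$ is a configuration from which the machine can move within the tape. Otherwise put $\kappa^+=\kappa$.

Take $\Delta=\{0,1\}\times\Lambda\times\Lambda$. A word of length $L$ over $\Delta$ is a triple $(y,\kappa,t)$, and we read $t$ as an integer in base $|\Lambda|$. Call the triple \emph{accepting} if an accepting state occurs in $\kappa$. On the other triples define
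\[
\Phi(y,\kappa,t)=
\begin{cases}
(y,\kappa^+,t+1)&\text{if }t<|\Lambda|^L-1,\\
(y,\kappa_0(y),0)&\text{if }t=|\Lambda|^L-1.
\end{cases}
\]
A finite automaton reading two words in parallel can check that one counter is the successor of the other, and that one configuration is $\kappa^+$ for the other configuration $\kappa$. With $O(|x|+1)$ states it can also check that a configuration is $\kappa_0(y)$. Hence we can construct in polynomial time an automaton $\mathcal T$ whose accepted pairs of length $L$ are the pairs $(w,\Phi(w))$, and an automaton $\mathcal K$ that recognizes the accepting triples.

Let $B$ be the graph of Theorem~\ref{automata}. Two triples lie in the same component of $B$ exactly when their forward orbits under $\Phi$ meet. In particular, $y$ is constant on components. Because of the counter, every forward orbit either ends at an accepting triple or passes through $w_y=(y,\kappa_0(y),0)$. If the machine accepts $y$, it does so in fewer than $|\Lambda|^L$ steps, since no configuration can repeat before it accepts. In that case the orbit of $w_y$ ends at an accepting triple. If the machine does not accept $y$, then the orbit of $w_y$ is a cycle without accepting triples, and so the component of $w_y$ contains no accepting triple.

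Thus the components of $B$ without accepting triples correspond to the integers $y$ with $0\le y<F(x)$. Theorem~\ref{automata} gives an $(n-1)$-connected graph $G_x$ with $\HC_n(G_x)\cong\ZZ^{F(x)}$, and the Hurewicz theorem identifies this group with $A_n(G_x)$.
\end{proof}

\begin{Corollary}\label{complete}
Deciding whether $\HC_n(G;\Bbbk)=0$ is EXPSPACE-complete under polynomial-time reductions. Deciding whether $A_n(G)=0$ is EXPSPACE-hard, and so is deciding whether $\HC_n(G;R)=0$, for any fixed non-zero commutative ring $R$. The hardness holds even if $G$ is known to be $(n-1)$-connected, with $A_n(G)$ equal to $0$ or $\ZZ$.
\end{Corollary}

\begin{proof}
Given a language in EXPSPACE, apply Theorem~\ref{main}(iii) to the function that is $0$ on the language and $1$ off it. The upper bound is Proposition~\ref{upper}.
\end{proof}

\begin{Corollary}\label{space}
There is a family of inputs $(G,n)$ with $|V(G)|\le n^{O(1)}$ such that every algorithm deciding whether $\HC_n(G;\Bbbk)=0$ uses more than $2^{n/200}$ cells on infinitely many of them.
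\end{Corollary}

\begin{proof}
By the space hierarchy theorem, some language is decidable in space $O(2^{|x|})$ but not in space $O(2^{|x|/2})$. For the corresponding function $F$ we may take $m=|x|+O(1)$ in the proof of Theorem~\ref{main}. Then $|x|\le n_x<64|x|+O(1)$, and $G_x$ has $n_x^{O(1)}$ vertices. An algorithm using at most $2^{n/200}$ cells on all but finitely many of the pairs $(G_x,n_x)$ would decide the language in space $O(2^{|x|/2})$.
\end{proof}

The example in \cite{BGJW} shows that the two homology theories can differ on a given graph. The next corollary shows that no efficient change of the graph can make up for the difference.

\begin{Corollary}\label{separation}
Each of the following is impossible.
\begin{enumerate}
\item[(i)] A polynomial-space algorithm that converts every input $(G,n)$ into an input $(G',n')$ of polynomial size, with $\HC_n(G;\Bbbk)=0$ if and only if $\HP_{n'}(G';\Bbbk)=0$.
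\item[(ii)] An assignment, to every input $(G,n)$ of size $s$, of a complex $\ZZ^a\to\ZZ^b\to\ZZ^c$ whose middle homology over $\Bbbk$ vanishes exactly when $\HC_n(G;\Bbbk)$ does, where $a$, $b$, $c$ and the matrix entries are bounded in absolute value by $2^{s^{O(1)}}$ and are computable in polynomial space.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Proposition~\ref{upper} and the fact on ranks stated before it, either one would put the problem of Corollary~\ref{complete} in PSPACE. The space hierarchy theorem gives $\mathrm{PSPACE}\ne\mathrm{EXPSPACE}$.
\end{proof}

In practice $n$ is small and the graph is large. Linear algebra on the chain complex then computes $\HC_n(G;\Bbbk)$ in time $N^{O(2^n)}$, and our last result shows that this exponent is nearly optimal. The Exponential Time Hypothesis (ETH) asserts that $3$-satisfiability on $v$ variables cannot be decided in time $2^{o(v)}$. We use the following theorem of Marx \cite{Marx}. Let $\mathcal G$ be a recursively enumerable class of graphs of unbounded treewidth. If binary constraint satisfaction problems $I$ with constraint graph $H\in\mathcal G$ can be decided in time $f(H)\,\|I\|^{o(k/\log k)}$, where $k$ is the treewidth of $H$ and $\|I\|$ is the size of $I$, then ETH fails.

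\begin{Theorem}\label{eth}
Assume ETH, and let $R$ be a non-zero commutative ring. For no function $f$ is there an algorithm that decides whether $\HC_n(G;R)=0$, for $N$-vertex graphs $G$, in time
\[
f(n)\,N^{o(2^n/n^{3/2})}.
\]
The same holds for deciding whether $A_n(G)=0$. Both statements remain true for $(n-1)$-connected graphs.
\end{Theorem}

\begin{proof}
Let $I$ be a binary constraint satisfaction problem with constraint graph $Q_n$, where $n\ge2$. We may assume that its domain $D$ satisfies $1\le|D|\le\|I\|$. Let $G$ be the framed graph of Example~\ref{csp}. The cone $X(G)$ has $O(n^32^n|D|)$ vertices and can be constructed in polynomial time. By Lemma~\ref{cone} it is $(n-1)$-connected, so
\[
A_n(X(G))\cong\HC_n(X(G))\quad\text{and}\quad\HC_n(X(G);R)\cong\HC_n(X(G))\otimes R.
\]
By Theorem~\ref{solutions}(i), each of these groups is non-zero exactly when $I$ is satisfiable. The treewidth $k$ of $Q_n$ is $\Theta(2^n/\sqrt n)$ \cite{ChK}, so $k/\log k=\Theta(2^n/n^{3/2})$. An algorithm as in the statement would therefore contradict Marx's theorem.
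\end{proof}

\section{Comments and Questions for Further Study}\label{sec-questions}

The lower bounds above concern worst-case inputs, and the graphs used to prove them grow with $n$. They do not exclude good methods for a particular graph, such as the ten-vertex graph of \cite{BGJW}. Our graphs also contain large cliques, on which Theorem~\ref{fibers} depends.

\begin{Question}
Is the vanishing of $\HC_n(G;\Bbbk)$ still EXPSPACE-complete for triangle-free graphs, or for graphs of bounded degree?
\end{Question}

Over the integers we have proved hardness but not completeness, because the proof of Proposition~\ref{upper} does not detect torsion at unspecified primes.

\begin{Question}
Can the vanishing of the integral group $\HC_n(G)$ be decided in exponential space?
\end{Question}

A factor $n^{3/2}$ separates the exponent in Theorem~\ref{eth} from that of the obvious algorithm. Part of it comes from the treewidth of the hypercube, which suggests that some saving may be possible.

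\begin{Question}
Can the dimension of $\HC_n(G;\Bbbk)$ be computed in time $f(n)\,N^{o(2^n)}$?
\end{Question}

Finally, Theorem~\ref{fibers} holds in all dimensions, but we have computed the homology of the cones $X(G)$ only up to dimension $n$. Wille \cite{Wille} constructs graphs with a single non-trivial discrete homotopy group, with no restriction on their size. Our methods do not decide whether this can be done in the finite case.

\begin{Question}
Is there a connected finite graph $G$, and an integer $n\ge2$, such that $A_n(G)$ is the only non-trivial discrete homotopy group of $G$?
\end{Question}

\end{document}
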